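\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OP}{OP}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
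\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{The noncommutative residue for polyhedra and manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact curvilinear polyhedron of any dimension, for instance a manifold with corners. We construct an algebra of operators on $X$ that is closed under inversion and contains the truncated classical pseudodifferential operators of order $\le0$, with no transmission condition, and the solution operators of elliptic variational problems. The algebra carries a trace which extends the residue of Wodzicki and that of Fedosov, Golse, Leichtnam and Schrohe. We prove that this trace equals $\operatorname{ord}B\cdot\Res_{s=0}\Tr(AB^{-s})$, where $B$ may be a coercive differential system of any even order or a pseudodifferential Dirichlet problem of any positive order, and that it vanishes on all projections. Further results are the regularity at $0$ of zeta and eta functions on polyhedra, and complete heat trace expansions without logarithms for differential systems.
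\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the noncommutative residue on a compact space $X$ whose boundary has edges and vertices of every codimension. Given an operator $A$ on $X$ and an elliptic boundary problem $B$ of order $d$, one would like to know that $\Tr(AB^{-s})$ can be continued across $s=0$, that the pole there is at most simple, and that
\begin{equation}\label{main}
\res A=d\cdot\Res_{s=0}\Tr(AB^{-s})
\end{equation}
is a trace which does not depend on $B$. We prove this on curvilinear polyhedra, for $A$ in an algebra that contains the solution operators of elliptic problems and is closed under inversion. We also prove that every projection in the algebra has residue zero.

On a closed manifold, the residue and formula \eqref{main} are due to Wodzicki \cite{W} and Guillemin \cite{Gu}. The vanishing on projections is Wodzicki's form of the theorem of Atiyah, Patodi and Singer \cite{APS} and Gilkey \cite{Gi} that the eta function is regular at the origin.

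When $X$ has dimension $n$ and a smooth boundary, Fedosov, Golse, Leichtnam and Schrohe \cite{FGLS} found a trace on Boutet de Monvel's algebra. For the truncation $P_+$ of a pseudodifferential operator ($\psi$do) and a singular Green operator $G$ it is
\begin{equation}\label{fgls}
\res(P_++G)=(2\pi)^{-n}\int_{S^*X}\tr p_{-n}+(2\pi)^{1-n}\int_{S^*\partial X}\tr(\tr_ng)_{1-n},
\end{equation}
where $\tr_ng$ is the trace in the normal variable. Grubb and Schrohe \cite{GS} proved \eqref{main} for this trace, with $B$ a second order Dirichlet problem whose principal symbol is scalar near the boundary. Gaarde \cite{Ga} showed that it vanishes on projections, by reduction to Wodzicki's theorem. Residues have also been studied for isolated conical points \cite{S,GL} and for operators on complete ends \cite{MN}.

To our knowledge there is no corresponding theory for boundary problems on polyhedra. There the transmission condition no longer preserves smoothness, and the solutions of elliptic problems have singularities whose exponents vary along the edges. So the explicit symbols on which \cite{FGLS,GS} rest are not available.

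We now fix the setting. Let $M$ be a closed connected Riemannian manifold of dimension $n$, and $E$ a Hermitian bundle over $M$ with a connection $\nabla$. By a \emph{polyhedron} we mean the closure $X$ of a Lipschitz domain in $M$, together with a smooth triangulation, that is, a homeomorphism from a finite simplicial complex onto $X$ which is a smooth embedding on each closed simplex. Examples are $M$ itself, smooth domains, convex polytopes, curvilinear polygons without cusps, and all compact manifolds with corners (see the Appendix). \emph{Piecewise smooth} means smooth on each closed $n$-simplex; jumps are allowed. We write $\dot H^s(X)$ for the sections in $H^s(M,E)$ supported in $X$.

The auxiliary operator $B$ is the operator in $L^2(X,E)$ defined by a form $b$ on a space $V$, of one of two types.
\begin{itemize}
\item[(D)] $b(f,g)=\sum_{j,l\le m}(b_{jl}\nabla^jf,\nabla^lg)_{L^2(X)}$ with piecewise smooth coefficients, $V=\dot H^m(X)$ or $V=H^m(X)$, and $d=2m\ge2$.
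\item[($\Psi$)] $b(f,g)=(Pf,g)$ for a classical $\psi$do $P$ on $M$ of real order $d>0$, and $V=\dot H^{d/2}(X)$.
\end{itemize}
It is \emph{coercive} if $\Re b(f,f)\ge c\|f\|_V^2$ for some $c>0$.

\begin{theorem}\label{T1}
There are a unital $*$-algebra $\cA=\cA(X,E)$ of bounded operators on $L^2(X,E)$ and a trace $\res\colon\cA\to\C$ with the following properties.
\begin{itemize}
\item[(a)] If $A\in\cA$ is invertible on $L^2$, then $A^{-1}\in\cA$. More generally, $\cA$ is closed under the holomorphic functional calculus.
\item[(b)] $\cA$ contains the piecewise smooth endomorphisms of $E$, and $P_+$ for every classical $\psi$do $P$ of integer order $\le0$. If $\partial X$ is smooth and $n\ge2$, it contains the polyhomogeneous singular Green operators of integer order $\le0$ and class $0$. On these operators $\res$ is given by \eqref{fgls}.
\item[(c)] If a form of type {\rm(D)} defines an isomorphism $B\colon V\to V^*$, then the matrix $(\nabla^jB^{-1}\nabla^{l*})_{j,l\le m}$ belongs to the algebra of the bundle $E_m=\bigoplus_{j\le m}(T^*M)^{\otimes j}\otimes E$.
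\item[(d)] $\res\Pi=0$ whenever $\Pi\in\cA$ and $\Pi^2=\Pi$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $B$ be coercive of type {\rm(D)} or {\rm($\Psi$)}, let $A\in\cA$, and let $k>n/d$ be an integer. There is an $\varepsilon>0$ such that
\begin{align*}
{\rm(I)}&&\Tr(A(B-\lambda)^{-k})&=\sum_{j=0}^nc_j(-\lambda)^{\frac{n-j}d-k}+\frac{\res A}d(-\lambda)^{-k}\log(-\lambda)+O(|\lambda|^{-k-\varepsilon}),\\
{\rm(II)}&&\Tr(Ae^{-tB})&=\sum_{j=0}^n\tilde c_jt^{\frac{j-n}d}-\frac{\res A}d\log t+O(t^\varepsilon),\\
{\rm(III)}&&\Gamma(s)\Tr(AB^{-s})&=\sum_{j=0}^n\frac{\tilde c_j}{s+\frac{j-n}d}+\frac{\res A}{d\,s^2}+H(s).
\end{align*}
Here $\lambda\to\infty$ in a sector $|\arg\lambda|\ge\vartheta$ with $\vartheta<\pi/2$, $t\to0+$, and $H$ is holomorphic for $\Re s>-\varepsilon$. In particular \eqref{main} holds.

If $B$ is of type {\rm(D)} and $A$ is a piecewise smooth endomorphism, the sums extend to complete expansions over all $j\ge0$, with no logarithms and no double poles.
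\end{theorem}

\begin{theorem}\label{T3}
Let $b$ be a Hermitian form of type {\rm(D)}, not necessarily semibounded. Assume ellipticity with parameter on the imaginary axis: the forms $h^db\mp i$ are invertible from $V$ to $V^*$, uniformly for $0<h\le1$, when $V$ has the norm $\|f\|+h^m\|f\|_V$. Then $\sign B\in\cA$. The eta function of $B$ extends meromorphically to $\C$ and is regular at $s=0$.
\end{theorem}

By \eqref{main}, the residue of an operator does not depend on the triangulation. For $A=I$ we find that $\Tr B^{-s}$ is regular at $0$, so that $B$ has a zeta determinant. This applies to the Dirichlet fractional Laplacian on a Euclidean polyhedron, where (II) gives $n+1$ terms; two terms are known on Lipschitz domains \cite{BKS}. The last part of Theorem \ref{T2} applies to the Lam\'e system, to clamped and free plates and to transmission problems. Even for the Laplacian on a curvilinear polygon, the expansion in \cite{NRS,LS} leaves room for a term $t\log t$, which Looi and Sher expect to be absent. Theorem \ref{T3} is a polyhedral counterpart of the theorem of Gilkey and Smith \cite{GiS}. Its hypothesis holds, for example, for $b_1\oplus(-b_2)$ with $b_1,b_2$ Hermitian and coercive, plus any off-diagonal Hermitian coupling of the same order: test against $(f_1,f_2)$ and $(f_1,-f_2)$.

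\begin{remark}
We only treat bounded $A$, since truncated operators of positive order cannot in general be composed on a polyhedron. For smooth boundaries, \cite{GS} also allows positive orders and gives complete expansions. In $\cA$, the number $\varepsilon$ must depend on $A$. Indeed, for selfadjoint coercive $B$, take eigenvalues $\lambda_l\ge2$ with $\lambda_{l+1}\ge\lambda_l^2$ and normalized eigenfunctions $\varphi_l$. For any $\gamma>0$, the operator $A=\sum\lambda_l^{-\gamma}(\cdot,\varphi_l)\varphi_l$ lies in $\cA$ by Proposition \ref{residue}. By Fabry's gap theorem, $\Tr(AB^{-s})$ has the natural boundary $\Re s=-\gamma$.
\end{remark}

The method uses no information on edge and vertex singularities. We fold $X$ onto a single flat simplex, and write operators as integrals over a length scale $h$ of families with Taylor expansions along each face. The coefficients act on the tangent cones and need only be bounded in weighted $L^2$ spaces. An arbitrarily small amount of Sobolev regularity then suffices to sum over the scales. The folding also removes the topology from Theorem \ref{T1}(d), and we do not use Wodzicki's theorem in its proof.

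Several ideas come from earlier work. The representation of classical $\psi$do's as integrals of semiclassical smoothing families is due to Debord and Skandalis \cite{DS}, and the residue was described in related terms in \cite{CY,Mo}. Inclusion--exclusion over faces is familiar from Szeg\H o asymptotics on cubes and polygons \cite{D,P}. The vanishing of the $K$-theory of the Wiener--Hopf algebra was used for smooth boundaries in \cite{ANS}.

\smallskip
\emph{Plan of the paper.} Section 2 develops the calculus of families. In Section 3 we expand their traces and define $\cA$ and $\res$. Section 4 treats $\psi$do's and singular Green operators, and Section 5 the resolvents. Sections 6 and 7 contain the trace calculations for $A(B-\lambda)^{-k}$ and for projections. The theorems are assembled in Section 8. The Appendix triangulates manifolds with corners.

\section{The structure of the operator families}

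\subsection{Folding onto a simplex}

The triangulating map is bi-Lipschitz, because it is so on each simplex and $X$ is a Lipschitz domain. Pass to the barycentric subdivision, and give the barycentre of a $j$-simplex the colour $j$. Every $n$-simplex now has one vertex of each colour $0,\dots,n$, and a simplex with all its vertices in $\partial X$ lies in $\partial X$.

Fix a simplex $Q\subset\R^n$ with vertices $v_0,\dots,v_n$. Its barycentric coordinates $\rho_0,\dots,\rho_n$ are affine functions on $\R^n$. Each $n$-simplex $\sigma$ gives a smooth embedding $\Phi_\sigma\colon Q\to X$, induced by the affine map taking $v_j$ to the vertex of colour $j$. Let $I(\sigma,\tau)$ be the set of colours at which $\sigma$ and $\tau$ have different vertices. Computing the $\ell^1$ distance in the complex, we get
\begin{equation}\label{fold}
\dist(\Phi_\sigma x,\Phi_\tau y)\asymp|x-y|+\sum_{j\in I(\sigma,\tau)}\rho_j(x),\qquad x,y\in Q.
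\end{equation}
Orthonormal frames and square roots of Jacobians identify $L^2(X,E)$ unitarily with $1_Q\cH$, where $\cH=L^2(\R^n,\C^{r_0})$ for some $r_0$. Matrix sizes will be suppressed.

We use the following facts about Lipschitz domains \cite[Chapter 3, Appendix B]{McL}. Characteristic functions are multipliers on $H^s$ for $|s|<\frac12$. The spaces $\dot H^s(X)$ and $H^s(X)$ form interpolation scales, and they agree for $0\le s<\frac12$. Thus, for $|s|<\frac12$, folding identifies $H^s(X)$ with $1_QH^s(\R^n)$. Put $\Lambda_h=\ang{hD}$ for $0<h\le1$, and let $H^s_h$ have the norm $\|\Lambda_h^sf\|$, with the analogous notation on $M$ and $X$. For $s\ge0$ this norm is equivalent to $\|f\|+h^s\|f\|_{H^s}$, so these facts hold uniformly in $h$. From now on $\varepsilon\in(0,\frac12)$ is a small number which may be decreased.

\subsection{Expansions along the faces}

Let $1_a$, $a\in\Z^n$, be the characteristic function of $a+[0,1)^n$. A \emph{weight} is a function $w>0$ with $w(z)\le Cw(z')\ang{z-z'}^k$ for some $k$. For a matrix $R$ of bounded blocks $1_aR1_b$ we write
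\[
R\prec w\quad\text{if}\quad\|1_aR1_b\|\le C_Lw(a)\ang{a-b}^{-L}\quad\text{for all }a,b,L.
\]
If $R\prec w$ and $R'\prec w'$, then $R^*\prec w$ and $RR'\prec ww'$. If $R\prec1$, then $R$ is bounded.

If $R\prec1$ is invertible, then $R^{-1}\prec1$, with constants depending only on those of $R$ and on $\|R^{-1}\|$. This is a form of Jaffard's lemma \cite{J}. It holds because $R\prec1$ means that $\xi\mapsto e^{i\xi\cdot[z]}Re^{-i\xi\cdot[z]}$ is smooth in norm, where $[z]$ is the integer part.

For a closed face $F$ of $Q$, possibly $Q$ itself, let $J(F)=\{j:v_j\in F\}$ and let $F^\circ$ be its relative interior. For $p\in F$ put
\[
C_F=\{z:\rho_j(p+z)\ge0\text{ for }j\notin J(F)\},\qquad\rho_F=\max\Bigl(0,\min_{j\in J(F)}\rho_j\Bigr),
\]
\[
\omega(z)=\omega^F_{p,h}(z)=h\ang z+\frac h{h+\rho_F(p+hz)}.
\]
The tangent cone $C_F$ does not depend on $p$, and $\omega$ is a weight, uniformly in $p$ and $h$. Note that
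\begin{equation}\label{outside}
\omega(z)\ge1\quad\text{if }z\in C_F\text{ and }p+hz\notin Q.
\end{equation}
For a family $T=(T_h)_{0<h\le1}$ of bounded operators on $\cH$, let $T_{p,h}$ be the operator $T_h$ transported unitarily to the variable $z=(x-p)/h$.

\begin{definition}\label{defE}
The family $T$ belongs to $\cE$ if for each face $F$ there are matrices $T^F_k(p)$, $k\ge0$, whose blocks are smooth in $p\in F$, such that
\begin{equation}\label{exp}
\partial_p^\alpha T_k^F(p)\prec\ang z^k,\qquad R_N(T):=T_{p,h}-\sum_{k<N}h^kT_k^F(p)\prec\omega^N
\end{equation}
for all $\alpha,k$ and $N\ge0$, uniformly in $p\in F$ and $h$.
\end{definition}

For $p\in F^\circ$ and fixed $z$ we have $\omega(z)=O(h)$. Hence the coefficients are unique, and $T_{p,h}\to T_0^F(p)$ strongly, together with the adjoints. The best constants in \eqref{exp} are seminorms on $\cE$, and boundedness in $\cE$ refers to them. We often omit the superscript $F$.

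\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] $\cE$ is a unital $*$-algebra. It contains the multiplications by $1_Qf(x,h)$ with $f\in C^\infty(Q\times[0,1])$, and all uniformly bounded families $T=1_QT1_Q$ that vanish for small $h$.
\item[(b)] If $T\in\cE$ and $\|T_h^{-1}\|\le C$, then $T^{-1}\in\cE$.
\item[(c)] If $T\in\cE$, the families $(T_{uh})_h$, $0<u\le1$, form a bounded set in $\cE$.
\item[(d)] If a bounded sequence in $\cE$ converges weakly for each $h$, the limit is in $\cE$ with the same bounds.
\end{itemize}
The operations in {\rm(a)--(c)} preserve bounded sets, with $C$ fixed in {\rm(b)}.
\end{lemma}

\begin{proof}
(a) Multiply the formal series. We have $h^kT_k\prec\omega^k$ and
\[
R_N(TS)=R_N(T)S_{p,h}+\sum_{k<N}h^kT_kR_{N-k}(S).
\]
The coefficients of $1_Qf$ are the Taylor coefficients of $f(p+hz,h)$ times $1_{C_F}$, by \eqref{outside}. The last families have zero coefficients.

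(b) By strong convergence, $T_0(p)$ and its adjoint are bounded below by $1/C$ on $F^\circ$, and by continuity on $F$. So $S_0=T_0^{-1}$ and its derivatives are $\prec1$. The recursion $S_k=-S_0\sum_{l=1}^kT_lS_{k-l}$ gives $\partial_p^\alpha S_k\prec\ang z^k$ and
\[
T_{p,h}\sum_{k<N}h^kS_k-I=\sum_{k<N}R_{N-k}(T)h^kS_k\prec\omega^N.
\]
Now multiply by $T_{p,h}^{-1}\prec1$.

(c) Let $U_uf(z)=u^{-n/2}f(z/u)$. If $R\prec w$ and $w(z/u)\le w'(z)$ for a weight $w'$, then $U_uRU_u^{-1}\prec w'$ uniformly in $u$. This follows from Schur's test applied to the unit blocks that cover two cubes of side $1/u$. It remains to note that $u^k\ang{z/u}^k\le\ang z^k$ and $\omega_{p,uh}(z/u)\le\omega_{p,h}(z)$.

(d) By weak compactness and Ascoli's theorem, all blocks of all $\partial_p^\alpha T_k(p)$ converge weakly along a subsequence. The bounds \eqref{exp} and the Taylor estimates in $p$ pass to the limit.
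\end{proof}

By (d) and Riemann sums, a bounded set in $\cE$ that depends continuously on a parameter, for each $h$, may be integrated against a finite measure.

\begin{lemma}\label{kernel}
Let $k(x,y,h,w)$ be smooth on $Q\times Q\times[0,1]$ with values in the Schwartz functions of $w\in\R^q$. Let $f\colon Q\times Q\to\R^q$ be smooth and $I\subset\{0,\dots,n\}$. Assume that $f(x,x)=0$ whenever $\rho_j(x)=0$ for all $j\in I$, and that
\[
|f(x,y)|\ge c\Bigl(|x-y|+\sum_{j\in I}\rho_j(x)\Bigr)
\]
near the $(x,y)$-support of $k$. Then the kernel $h^{-n}k(x,y,h,f(x,y)/h)$ on $Q\times Q$ defines a family in $\cE$.
\end{lemma}

\begin{proof}
Put $x=p+hz$ and $y=p+hz'$. If $J(F)$ meets $I$, the rescaled kernel is bounded by $C\ang{z-z'}^{-L}(1+\rho_F(x)/h)^{-N}$, and \eqref{exp} holds with zero coefficients.

Otherwise $F$ lies in the face $\{\rho_j=0,\ j\in I\}$. Let $\pi$ be an affine projection of $Q$ onto that face. Since $f(\pi x,\pi x)=0$, we have $f(x,y)=m(x,y)(x-\pi x,y-\pi x)$ with a smooth matrix $m$. Here $(x-\pi x,y-\pi x)=h\,l(z,z')$, where $l$ is linear, independent of $p$, and $2|l|\ge|z-z'|$. The rescaled kernel is
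\[
\kappa(p+hz,p+hz',h,l(z,z')),\qquad\kappa(x,y,h,w)=k(x,y,h,m(x,y)w).
\]
At these arguments $|m\,l|\ge c'|l|$ near the support. By taking limits, this also holds for $h=0$, $p\in F$ and $z,z'\in C_F$. So all derivatives of $\kappa$ decrease rapidly in $l$ there.

Take the Taylor coefficients in $h$, restricted to $C_F\times C_F$, as the kernels of the $T_k$. They satisfy the first bound in \eqref{exp}. If $x,y\in Q$, the remainder is $O((h\ang z)^N\ang{z-z'}^{-L})$, because $Q$ is convex. On the rest of $C_F\times C_F$ the remainder is minus the Taylor polynomial, and \eqref{outside} applies at $z$ or at $z'$.
\end{proof}

\subsection{Summation over scales}

Let $\chi_a=\chi(\cdot-a)$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ on $[0,1]^n$. The relation $\prec$ is unchanged if $1_a$ is replaced by $\chi_a$.

\begin{lemma}\label{interp}
Let $0<\eta\le1$ and $0<\theta<1$.
\begin{itemize}
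\item[(a)] Let $g$ map $(0,h_0]$ to a seminormed space. Assume $\|g\|\le\eta$ and $\|g(h)-\sum_{k<N}c_kh^k\|\le C_N(h/h_0)^N$ for all $N$. Then $c_k=O(\eta^\theta h_0^{-k})$, and each $C_N$ can be replaced by $O(\eta^\theta)$.
\item[(b)] Let $T$ lie in a bounded subset of $\cE$, and let $\nu\le\|\cdot\|$ be a seminorm on the bounded operators. Assume $\nu(\chi_aT_{p,h}\chi_b)\le\eta$ for all $a,b,p,h$. Then \eqref{exp} holds with constants $O(\eta^\theta)$ when the blocks are measured by $\nu(\chi_a\,\cdot\,\chi_b)$.
\end{itemize}
The implied constants do not depend on $\eta$, $h_0$ or $\nu$.
\end{lemma}

\begin{proof}
We write $\eta^{1-}$ for $\eta^{\theta'}$ with arbitrary $\theta'<1$. Put $r=\eta^\gamma$. We first take $\gamma>0$ small and then $L$ large, and we may assume that $r$ is small.

(a) The polynomial $\sum_{k<N}c_kh^k$ is $O(\eta)$ for $h\le h_0\eta^{1/N}$. So $c_k=O(\eta^{1-k/N}h_0^{-k})$, with $N$ arbitrary. Let $w=h/h_0$. If $w\ge r$, the remainder of order $N$ is $O(\eta^{1-})=O(\eta^{1-}r^{-N}w^N)$. If $w<r$, expansion to order $N+L$ shows that it is $O((\eta^{1-}+r^L)w^N)$.

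(b) Let $F_r=\{p\in F:\rho_F(p)\ge r\}$. For $p\in F_r$ and $h\le h_0=cr/\ang a$ we have $\omega(a)\le Ch/h_0$. By (a), the $(a,b)$ block of $T_k(p)$ has seminorm $O(\eta^{1-}r^{-k}\ang a^k)$. Its derivatives of all orders are $O(\ang a^k)$, so the interpolation inequalities for derivatives give the first bound for them too. Each point of $F$ is within $Cr$ of $F_r$. Taylor's formula therefore extends these bounds to $F$, with an error $O(r^L\ang a^k)$. The remainders are estimated as in (a), with $w=\omega(a)$. Finally, a geometric mean with the original bounds restores the decay in $a-b$.
\end{proof}

Let $\cB$ be the $*$-algebra of those $T=1_QT1_Q\in\cE$ for which $T_h$ is uniformly bounded on $H_h^{\pm\varepsilon}$, for some $\varepsilon$. Its unit is $1_Q$.

\begin{proposition}\label{sum}
Let $S^u=1_QS^u1_Q$, $0<u\le1$, be bounded in $\cE$, with $S_h^u$ norm continuous in $u$. Assume
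\begin{equation}\label{orth}
\|\Lambda_h^sS_h^u\|+\|S_h^u\Lambda_h^s\|\le Cu^{-s},\qquad s=\pm\varepsilon.
\end{equation}
Then $\int_0^1S^u\,du/u$ converges weakly for each $h$ and belongs to $\cB$.
\end{proposition}

\begin{proof}
Let $\pi_i$, $i\ge0$, be the Fourier projection onto $\{2^i\le\ang\xi<2^{i+1}\}$ in the variable $z$, and let $\eta_i(u)=\min(2^iu,2^{-i}u^{-1})^\varepsilon$. By \eqref{orth}, the operator $\chi_aS^u_{p,h}\chi_b$ has norm $O(\eta_i)$ after multiplication by $\pi_i$ on either side.

Let $\ell(S^u)$ be a block $\chi_a\,\cdot\,\chi_b$ of one of the expressions in \eqref{exp}, divided by the required bound $w(a)\ang{a-b}^{-L}$. Apply Lemma \ref{interp}(b) with $\nu(R)=\|\pi_iR\|$ and with $\nu(R)=\|R\pi_{i'}\|$. This gives
\[
\|\pi_i\ell(S^u)\pi_{i'}\|\le C(\eta_i(u)\eta_{i'}(u))^{1/4}.
\]
The integral of the right side against $du/u$ is at most $C2^{-c|i-i'|}$, and so are its Riemann sums with uniform mesh in $\log u$. By Schur's test, the finite Riemann sums of $\int S^u\,du/u$ are bounded in $\cE$. The same estimate holds for $\pi_iS^u_{p,h}\pi_{i'}$. It gives the weak convergence, and boundedness on $H^s_h$ for $|s|<c$. Lemma \ref{basic}(d) finishes the proof.
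\end{proof}

\section{The algebra and its residue}

\subsection{The trace of a family}

The next result is the reason why edges and vertices produce no double pole in \eqref{main}. We write $\|\cdot\|_1$ for the trace norm.

\begin{proposition}\label{trace}
Let $T=1_QT1_Q\in\cE$ and $\|\Lambda_h^\varepsilon T_h\|_1\le Ch^{-n}$. Then
\[
\Tr T_h\sim\sum_{j\ge0}c_jh^{j-n},\qquad h\to0.
\]
The coefficients and remainders are controlled by $\varepsilon$, $C$ and the seminorms of $T$.
\end{proposition}

\begin{proof}
Choose a real $e\in C_c^\infty(\R^n)$ with integral $1$. Put $e_{x,t}(y)=t^{-n}e((y-x)/t)$ and $E_tf(x)=(f,e_{x,t})$. Since $1_Q$ is bounded on $H^\varepsilon$, the operator $E_t^*1_QE_t-1_Q$ is $O(t^\varepsilon)$ from $H^\varepsilon$ to $L^2$. Taking $t=uh$ with $0<u\le1$, we get
\begin{equation}\label{smeared}
h^n\Tr T_h=\int_Qh^n(T_he_{x,uh},e_{x,uh})\,dx+O(u^\varepsilon),
\end{equation}
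where a matrix trace is understood. For $x=p+hz$ with $p\in F$, the integrand equals
\begin{equation}\label{integrand}
(T_{p,h}e_{z,u},e_{z,u})=\sum_{k<N}h^kf_k(p,z)+O(u^{-n}\omega(z)^N),\qquad|\partial_p^\alpha f_k|\le Cu^{-n}\ang z^k.
\end{equation}

Fix a large $R$, let $h\le R^{-2}$, and put $r=Rh\le1/R$. Divide $Q$ into pieces according to the nonempty set $J=\{j:\rho_j(x)>r\}$. Let $F$ be the face with $J(F)=J$. The corresponding piece is parametrized by $q\in F$ and $\zeta\in[0,1]^{J^c}$:
\[
x=r\sum_{i\notin J}\zeta_iv_i+r\sum_{j\in J}v_j+\Bigl(1-r|J|-r\sum_{i\notin J}\zeta_i\Bigr)q.
\]
The Jacobian is a polynomial in $r$. Fix $j_0\in J$ and put $z=R\sum_{i\notin J}\zeta_i(v_i-v_{j_0})$. Then $z$ does not depend on $h$, the point $p=x-hz$ lies in $F$ and is affine in $r$, and $\omega(z)\le C/R$.

We have $h^kf_k=r^kR^{-k}f_k(p,z)$, and all $r$-derivatives of $R^{-k}f_k(p,z)$ are $O(u^{-n})$. Apply Taylor's formula in $r$ to \eqref{integrand} and integrate in $q$ and $\zeta$. We find that on $(0,R^{-2}]$ the function $h^n\Tr T_h$ differs from a polynomial in $h$ of degree $<N$ by $O(u^\varepsilon+u^{-n}R^{-N})$.

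Choose $u=R^{-N/(n+\varepsilon)}$, and let $\gamma<N\varepsilon/(2n+2\varepsilon)$ be positive and not an integer. For each small $t$ we now have a polynomial $p_t$ of degree $<N$ with
\[
|h^n\Tr T_h-p_t(h)|\le Ct^\gamma,\qquad0<h\le t.
\]
We conclude by Campanato's argument. The $j$th coefficient of $p_t-p_{t/2}$ is $O(t^{\gamma-j})$. Summing over dyadic $t$, we see that the $j$th coefficient of $p_t$ is $c_j+O(t^{\gamma-j})$ for $j<\gamma$, and $O(t^{\gamma-j})$ for $j>\gamma$. With $t\asymp h$ this gives $h^n\Tr T_h=\sum_{j<\gamma}c_jh^j+O(h^\gamma)$. As $N$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Definition of the residue}

Let $\cJ$ consist of the $S=1_QS1_Q\in\cE$ such that, for some $\varepsilon$,
\begin{equation}\label{defJ}
\|\Lambda_h^\varepsilon S_h\Lambda_h^\varepsilon\|+h^n\|\Lambda_h^\varepsilon S_h\Lambda_h^\varepsilon\|_1\le C.
\end{equation}
This is a two-sided $*$-ideal in $\cB$. A subset of $\cB$ or $\cJ$ is called bounded if it is bounded in $\cE$ and the additional estimates hold with common constants. For $S\in\cJ$, let $\ct S$ be the constant term in the expansion of $\Tr S_h$.

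\begin{definition}
A \emph{lift} of an operator $A$ on $L^2(X,E)$ is a family $T\in\cB$, of class $C^1$ in norm on $(0,1]$, such that
\[
T|_{h=1}=A,\qquad\dot T:=h\partial_hT\in\cJ.
\]
We let $\cA$ be the set of operators that have a lift, and put $\res A=\ct\dot T$.
\end{definition}

One may think of $T_h$ as the operator $A$ with its interactions of range larger than $h$ removed. We have $A-T_h=\int_h^1\dot T_\ell\,d\ell/\ell$. For $h\le\ell$ we have $\Lambda_h\le\Lambda_\ell$ and $\||hD|^\varepsilon\dot T_\ell\|\le C(h/\ell)^\varepsilon$. Since $A-T_h$ is uniformly bounded, it follows that
\begin{equation}\label{diff}
\|\Lambda_h^\varepsilon(A-T_h)\|+\|(A-T_h)\Lambda_h^\varepsilon\|+h^n\|\Lambda_h^\varepsilon(A-T_h)\Lambda_h^\varepsilon\|_1\le C.
\end{equation}
Integrating the expansion of $\Tr\dot T_\ell$ gives
\begin{equation}\label{log}
\Tr(A-T_h)=\sum_{j=0}^na_jh^{j-n}+(\ct\dot T)\log(1/h)+O(h).
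\end{equation}

\begin{proposition}\label{residue}
$\cA$ is a unital $*$-algebra, and $\res$ is a well defined trace on it. The piecewise smooth endomorphisms, and the operators $A$ for which $\Lambda_1^\varepsilon A\Lambda_1^\varepsilon$ is of trace class for some $\varepsilon$, lie in $\cA$ and have residue zero.
\end{proposition}

\begin{proof}
Products and adjoints of lifts are lifts, since $\cJ$ is a $*$-ideal. If $T$ lifts $0$, then \eqref{diff} and interpolation show that $T\in\cJ$. By Proposition \ref{trace}, there is then no logarithm in \eqref{log}. So $\res A$ does not depend on the lift. For lifts $T$ and $S$, the operator $h\partial_h[T,S]=[\dot T,S]+[T,\dot S]$ has trace zero for every $h$. Thus $\res$ is a trace. The last operators have the lifts $A$ and $\beta(h)A$ respectively, where $\beta$ is smooth, vanishes near $0$, and $\beta(1)=1$.
\end{proof}

\begin{lemma}\label{invB}
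If $T\in\cB$ is uniformly invertible on $1_Q\cH$, then $T^{-1}\in\cB$, with uniform bounds on bounded sets. If $T\in\cB$ and $g$ is holomorphic near the disc $|\lambda|\le\sup_h\|T_h\|$, then $g(T)\in\cB$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{basic}(b) to $T'=T+I-1_Q$. The function $s\mapsto\Lambda_h^sT'_h\Lambda_h^{-s}$ is holomorphic and bounded for $|\Re s|<\varepsilon$, uniformly in $h$. By Cauchy's estimate it is uniformly invertible for small $|s|$. This proves the first assertion. The second follows from Cauchy's integral formula.
\end{proof}

\begin{proposition}\label{holo}
$\cA$ is closed under inversion and under the holomorphic functional calculus.
\end{proposition}

\begin{proof}
Let $T$ lift $A$, and let $\lambda$ range over a compact subset of the resolvent set of $A$. Put $G_h=(T_h-\lambda)^*(T_h-\lambda)$, so that $G_1\ge c>0$. By Lemma \ref{kernel}, the family $\Psi_h=1_Qe^{-h^2|D|^2}1_Q$ and its derivative $\dot\Psi$ are in $\cE$, and they satisfy \eqref{defJ}. By \eqref{diff},
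\[
|((G_h-G_1)f,f)|\le C\|\Lambda_h^{-\varepsilon}f\|\,\|f\|\le\tfrac c2\|f\|^2+C'(\Psi_hf,f),\qquad f\in1_Q\cH.
\]
Also $G_h\ge c/2$ for $h$ near $1$. Choose a smooth $\beta\ge0$ with $\beta(1)=0$ and $\beta=1$ outside this neighbourhood. Then $G+C'\beta\Psi\ge c/2$ for all $h$. By Lemma \ref{invB} and the formula for the derivative of an inverse,
\[
(G+C'\beta\Psi)^{-1}(T-\lambda)^*
\]
is a lift of $(A-\lambda)^{-1}$. These lifts are bounded in $\cB$, their derivatives are bounded in $\cJ$, and both are continuous in $(\lambda,h)$. So they may be integrated over a contour.
\end{proof}

We shall also use the Kerzman--Stein formula. For an idempotent $e$ one has $(e+e^*-1)^2=1+(e-e^*)^*(e-e^*)\ge1$, and the orthogonal projection onto its range is
\begin{equation}\label{KS}
e(e+e^*-1)^{-1}.
\end{equation}

\section{Pseudodifferential and singular Green operators}

Fix a smooth radial function $\psi$, supported in $1\le|\xi|\le2$, with $\int_0^\infty\psi(t\xi)\,dt/t=1$ for $\xi\ne0$.

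\begin{lemma}\label{LP}
A classical $\psi$do $P$ on $M$ of real order $\nu$ can be written, on smooth sections, as
\[
P=\int_0^1t^{-\nu}S_t\,\frac{dt}t.
\]
Here $S_t$ is a continuous family of smoothing operators whose truncation $S_+$ to $X$ lies in $\cJ$, and
\begin{equation}\label{band}
\|S_t\|_{H^s\to H^{s'}}\le C_{s,s'}t^{s-s'},\qquad s,s'\in\R.
\end{equation}
\end{lemma}

\begin{proof}
The operator $P$ is the sum of a smoothing operator $R$ and finitely many terms $\OP(p)\chi$ in charts. Here $p$ has compact $x$-support, on which $\chi=1$. To $R$ we assign $t^\nu\beta(t)R$, where $\beta\in C_c^\infty(0,1)$ and $\int\beta\,dt/t=1$. To $\OP(p)\chi$ we assign $t^\nu\OP(p(x,\xi)\psi(t\xi))\chi$, and the smoothing error is absorbed in $R$. Since $|\xi|\asymp1/t$ on the support, \eqref{band} holds.

As $p$ is classical, $t^\nu p(x,\xi/t)$ is smooth up to $t=0$ for $\xi\ne0$. So the kernel has the form $t^{-n}k(x,y,t,(x-y)/t)$ with $k$ smooth and Schwartz in the last variable. After folding, Lemma \ref{kernel} applies to the $(\sigma,\tau)$ entry, by \eqref{fold}. We take $I=I(\sigma,\tau)$, and for $f$ the difference of the coordinates of $\Phi_\sigma x$ and $\Phi_\tau y$, the coordinates being extended smoothly to $M$. Finally $S_t$ is uniformly bounded from $H_t^{-N}(M)$ to $H_t^N(M)$ for every $N$, which gives \eqref{defJ}.
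\end{proof}

\begin{proposition}\label{BdM}
The operators $P_+$ and $G$ in Theorem \ref{T1}{\rm(b)} belong to $\cA$, and \eqref{fgls} holds.
\end{proposition}

\begin{proof}
If $\nu\le0$ is an integer, then $S'_t=t^{-\nu}S_{t,+}$ is in $\cJ$. By \eqref{band}, the families $S^u_h=S'_{uh}$ satisfy \eqref{orth}. Lemma \ref{basic}(c) and Proposition \ref{sum} show that $T_h=\int_0^hS'_t\,dt/t$ is a lift of $P_+$. A chart contributes
\[
(2\pi)^{-n}\int_X\int\tr p(x,\xi)\psi(t\xi)\,d\xi\,dx
\]
to $\Tr S'_t$. The constant term of this expression is $(2\pi)^{-n}\int_X\int_{|\xi|=1}\tr p_{-n}$.

Up to an operator with smooth kernel, $G$ is a sum of operators in boundary charts with kernels
\[
(2\pi)^{1-n}\int e^{i(x'-y')\cdot\xi'}\tilde g(x',x_n,y_n,\xi')\,d\xi',
\]
multiplied by cutoffs. Polyhomogeneity of order $\nu$ and class $0$ implies that $t^{1+\nu}\tilde g(x',tx_n,ty_n,\xi'/t)$ is smooth up to $t=0$ for $\xi'\ne0$, with values in the Schwartz functions of $x_n,y_n\ge0$; see \cite{G}. Let $S'_t$ be obtained by inserting $\psi(t\xi')$. Its kernel has the form
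\[
t^{-n}k\bigl(x,y,t,(x'-y',x_n,y_n)/t\bigr),
\]
and $k$ extends to a Schwartz function of the last $n+1$ variables.

Apply Lemma \ref{kernel} with $f=(x'-y',x_n,y_n)$. For $I$ take the union of $I(\sigma,\tau)$ and the colours of those vertices of $\sigma$ which are not in $\partial X$. For such a colour $j$ we have $\dist(\Phi_\sigma x,\partial X)\ge c\rho_j(x)$, and the remaining vertices span a simplex in $\partial X$. So both hypotheses hold, and $S'\in\cJ$ as in Lemma \ref{LP}.

For $S'_{uh}$, the bound \eqref{orth} with $s=\varepsilon$ follows from \eqref{defJ}. With $s=-\varepsilon$ it follows from $\Lambda_h^{-\varepsilon}\le h^{-\varepsilon}\ang{D'}^{-\varepsilon}$ in the chart, since $|\xi'|\asymp1/(uh)$ on the support of the symbol. Thus $G\in\cA$. Up to $O(t^\infty)$, the trace of $S'_t$ is
\[
(2\pi)^{1-n}\iint\tr(\tr_ng)(x',\xi')\psi(t\xi')\,d\xi'dx',
\]
and its constant term is the second term of \eqref{fgls}.
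\end{proof}

\begin{example}
A single vertex can carry a residue. Let $X\subset\R^n$ be a convex polytope with a vertex at $0$ and tangent cone $C$ there. For $g\in C_c^\infty(\R^n)$, let $S_t$ have the kernel $t^{-n}g(x/t)\overline{g(y/t)}$ on $X$. The preceding argument applies with $f=(x,y)$ and $\{0\}$ in place of $\partial X$, and \eqref{orth} follows by scaling. So $A=\int_0^1S_t\,dt/t$ lies in $\cA$. Its kernel is smooth except at $(0,0)$, but $\res A=\int_C|g|^2$.
\end{example}

\section{The structure of the resolvents}

Let $V_h$ be $V$ with the norm $\|f\|+h^{d/2}\|f\|_V$. We begin with two estimates that apply to both types. For $0\le s<\min(\frac12,\frac d2)$, the embedding $V_h\to H_h^s(X)$ has singular values $O((1+hj^{1/n})^{s-d/2})$, by extension to $M$ and Weyl's law. Hence:
\begin{equation}\label{schatten}
\text{a product of more than $n/d$ operators, each uniformly bounded $V_h^*\to V_h$, satisfies \eqref{defJ}.}
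\end{equation}

Next let $|\mu|=1$, and suppose that $R=(\delta^dB-\mu)^{-1}$ is uniformly bounded from $V_\delta^*$ to $V_\delta$. On $V$ we have $R+\mu^{-1}=\mu^{-1}R\,\delta^dB$, which is $O(\delta^{d/2})$ from $V$ to $L^2$. By interpolation it is $O(\delta^\varepsilon)$ from $H^\varepsilon$ to $L^2$. The same holds for the adjoint, so
\begin{equation}\label{approxid}
\|(R+\mu^{-1})\Lambda_\ell^{-\varepsilon}\|+\|\Lambda_\ell^{-\varepsilon}(R+\mu^{-1})\|\le C(\delta/\ell)^\varepsilon.
\end{equation}
Here and below, scalars stand for multiples of $1_Q$.

\subsection{The differential case}

Put $\jmath_hf=(h^j\nabla^jf)_{j\le m}$. This is a uniform isomorphism of $V_h$ onto a closed subspace of $L^2(X,E_m)$.

\begin{lemma}\label{jet}
The orthogonal projection $\pi_h$ onto $\jmath_hV$ belongs to $\cB$, and $\pi_1\in\cA$.
\end{lemma}

\begin{proof}
We construct a left inverse of $\jmath_h$ from a reproducing formula with kernels supported in cones, as in Calder\'on's extension theorem \cite{C}. Take a fine partition of unity on $X$, and let $\chi$ be one of its members. Since $X$ is Lipschitz, there is a small open cube $W$ in the corresponding coordinates with the following property. For $x\in X$ near $\supp\chi$, $w\in W$ and $0<t\le1$, we have $x+tw\in X$ in the case $V=\dot H^m(X)$, and $x-tw\in X$ in the case $V=H^m(X)$. Convolution with a kernel supported in $tW$ then preserves support in $X$ in the first case. In the second case its values on $X$ depend only on values on $X$.

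Choose $\varphi\in C_c^\infty(W)$ with integral $1$ and vanishing moments of orders $1,\dots,m$. Then $\operatorname{div}(w\varphi)$ has vanishing moments of orders $0,\dots,m$. It can therefore be written as $\sum_{|\alpha|=m}\partial^\alpha\psi^\alpha$ with $\psi^\alpha\in C_c^\infty(W)$ and $\int\psi^\alpha=0$. Write $\varphi_t=t^{-n}\varphi(\cdot/t)$. Integrating $-t\partial_t\varphi_t=(\operatorname{div}(w\varphi))_t$, we get on $X$
\[
\chi f=\varphi_h*(\chi f)+\sum_{|\alpha|=m}\int_0^1u^m\psi^\alpha_{uh}*\bigl(h^m\partial^\alpha(\chi f)\bigr)\frac{du}u,\qquad f\in V.
\]
Here $\chi f=c_0\jmath_hf$ and $h^m\partial^\alpha(\chi f)=c_\alpha\jmath_hf$, with matrices smooth in $(x,h)$ and supported in $\supp\chi$. Replace $\jmath_hf$ by an arbitrary $g\in L^2(X,E_m)$, extended by zero, and sum over the partition. Call the result $L_hg$.

The operator $e_h=\jmath_hL_h$ is the sum of a family in $\cB$ and an integral $\int_0^1S^u_h\,du/u$. Here $S^u_h$ is a finite sum of truncations of operators
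\[
u^l\,c'(x,h)\,(\psi'_{uh}*)\,c(x,h),\qquad l\ge0,\quad\psi'\in C_c^\infty,\quad\textstyle\int\psi'=0.
\]
These are bounded in $\cE$ by Lemmas \ref{kernel} and \ref{basic}(c). They satisfy \eqref{orth}, since $|\widehat{\psi'}(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. By Proposition \ref{sum}, $e\in\cB$, and the integral defining $L_hg$ converges weakly in $V$. Since $L_h\jmath_h=I$, the operator $e_h$ is an idempotent with range $\jmath_hV$. Now \eqref{KS} and Lemma \ref{invB} give $\pi\in\cB$.

For large $\xi$, the smooth function $\int_0^1u^m\widehat{\psi^\alpha}(u\xi)\,du/u$ is homogeneous of degree $-m$ up to a rapidly decreasing error. So $e_1$ is a truncated classical $\psi$do of order $0$. By Propositions \ref{BdM} and \ref{holo}, $\pi_1\in\cA$.
\end{proof}

\begin{proposition}\label{resD}
Let $b$ be of type {\rm(D)}. If $h^db-\mu\colon V_h\to V_h^*$ is uniformly invertible for $0<h\le1$ and $\mu$ in a bounded set, then the families $(h^dB-\mu)^{-1}$ are bounded in $\cE$. Moreover, Theorem \ref{T1}{\rm(c)} holds.
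\end{proposition}

\begin{proof}
We have $h^db(f,g)-\mu(f,g)=(a_h\jmath_hf,\jmath_hg)$, where the matrix $a_h$ is piecewise smooth and polynomial in $h$ and $\mu$. The hypothesis says that $\pi a\pi+1-\pi$ is uniformly invertible, and
\[
\jmath_h(h^dB-\mu)^{-1}\jmath_h^*=(\pi_ha_h\pi_h+1-\pi_h)^{-1}\pi_h.
\]
The right side is bounded in $\cB$ by Lemma \ref{invB}, and its first entry is the resolvent. For Theorem \ref{T1}(c), take $h=1$ and $\mu=0$ and use Proposition \ref{holo}.
\end{proof}

\subsection{The pseudodifferential case}

Let $B$ be coercive. Choose $\vartheta<\pi/2$ larger than the half-angle of a sector containing the numerical range, and put $\Sigma=\{\mu:|\mu|=1,\ |\arg\mu|\ge\vartheta\}$. For type ($\Psi$), take $S_t$ from Lemma \ref{LP}; for type (D), put $S_t=0$. Define
\[
B_\ell=B-\int_\ell^1t^{-d}S_{t,+}\frac{dt}t,\qquad R(\ell,\delta)=(\delta^dB_\ell-\mu)^{-1},\quad\mu\in\Sigma.
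\]
We have $\|\delta^d(B-B_\ell)\|\le C(\delta/\ell)^d$. By the Lax--Milgram lemma, there is therefore a $u_0\in(0,1]$ such that $R(\ell,\delta)$ is uniformly bounded from $V_\delta^*$ to $V_\delta$ for $\delta\le u_0\ell$.

\begin{proposition}\label{resPsi}
The families $R^u=(R(h,uh))_h$, for $0<u\le u_0$ and $\mu\in\Sigma$, form a bounded set in $\cE$.
\end{proposition}

\begin{proof}
For type (D), use Proposition \ref{resD} and Lemma \ref{basic}(c). So let $B$ be of type ($\Psi$). Put $a=d/2$ and fix an integer $m>a$. Let $B'$ be the operator defined by the inner product of $\dot H^m(X)$. Then $G_h=(1+h^{2m}B')^{-1}$ is in $\cE$, and so is
\[
K_h=\int_0^1u^aG_{uh}\frac{du}u.
\]
This is a positive function of $B'$ comparable to $(1+h^{2m}B')^{-a/2m}$. By interpolation, $K_h$ is a uniform isomorphism from $H_h^s(X)$ onto $\dot H_h^{s+a}(X)$ for $|s|\le\varepsilon$. By duality it is uniformly bounded from $H_h^{s-a}(M)$ to $H_h^s(X)$. Now
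\[
K_hh^dB_hK_h=\int_0^1\widetilde S^v_h\frac{dv}v,\qquad
\widetilde S^v_h=v^{-2a}K_hS_{vh}K_h=\int_0^1\!\!\int_0^1\Bigl(\frac{uu'}{v^2}\Bigr)^aG_{uh}S_{vh,+}G_{u'h}\frac{du}u\frac{du'}{u'}.
\]
The triple products are bounded in $\cE$. By \eqref{band} and $\|G_t\|_{L^2\to H^m(M)}\le Ct^{-m}$, their norms are $O(\eta)$, where
\[
\eta=\min(1,v/u)^m\min(1,v/u')^m.
\]
By Lemma \ref{interp}(b), all their seminorms are $O(\eta^\theta)$, and we can take $\theta m>a$. Hence $\widetilde S^v$ is bounded in $\cE$. By \eqref{band}, $S_{vh}$ is $O(v^{2a-s})$ from $H_h^a$ to $H_h^{s-a}$, and so is its adjoint. Thus $\widetilde S^v$ satisfies \eqref{orth}, and $(K_hh^dB_hK_h)_h$ is in $\cE$ by Proposition \ref{sum}. The formula
\[
R^{u_0}_h=K_h\bigl(K_h(u_0^dh^dB_h-\mu)K_h\bigr)^{-1}K_h
\]
and Lemma \ref{basic}(b) now give the assertion for $u=u_0$.

For $u=u_0v$ with $v\le1$ we have
\[
(uh)^dB_h=(u_0vh)^dB_{vh}+W_h,\qquad W_h=u^d\int_v^1t^{-d}S_{th,+}\frac{dt}t,
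\]
and $W$ is bounded in $\cE$. Therefore $R^u_h=(1+R^{u_0}_{vh}W_h)^{-1}R^{u_0}_{vh}$. The inverse here equals $1-R_h^uW_h$, so it is uniformly bounded in norm. Lemma \ref{basic}(b),(c) completes the proof.
\end{proof}

\section{Trace calculations for $A(B-\lambda)^{-k}$}

\begin{proposition}\label{twoscale}
Let $A$, $B$ and $k$ be as in Theorem \ref{T2}. There is a $\gamma>0$ such that, uniformly for $\mu\in\Sigma$,
\[
\Tr\bigl(A(\delta^dB-\mu)^{-k}\bigr)=\sum_{j=0}^na_j(\mu)\delta^{j-n}+(-\mu)^{-k}(\res A)\log(1/\delta)+O(\delta^\gamma).
\]
\end{proposition}

\begin{proof}
Let $T$ lift $A$. The left side is the value at $\ell=1$ of $\Tr(T_\ell R(\ell,\delta)^k)$. We follow this function of $\ell$ down to $\ell=\delta/u_0$. Its value there is the trace of the family $T(R^{u_0})^k$, which lies in $\cJ$ by Proposition \ref{resPsi} and \eqref{schatten}. By Proposition \ref{trace}, this value has an expansion in integer powers of $\delta$.

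Put $u=\delta/\ell$ and $R=R(\ell,\delta)$. For fixed $\delta$ we have $\ell\partial_\ell R=-u^dRS_{\ell,+}R$, in the Schatten class of exponent $k$. Hence
\[
\ell\partial_\ell\Tr(T_\ell R^k)=(-\mu)^{-k}\Tr\dot T_\ell+\Tr Y_\ell^u,
\]
where
\[
Y_\ell^u=\dot T_\ell\bigl(R^k-(-\mu)^{-k}\bigr)-u^dS_{\ell,+}\sum_{i=1}^kR^{k+1-i}T_\ell R^i.
\]
By \eqref{log}, the integral of the first term against $d\ell/\ell$ gives the stated logarithm, powers of $\delta$, and an error $O(\delta)$.

The families $Y^u$ are bounded in $\cE$, and $\|\Lambda_\ell^\varepsilon Y_\ell^u\|_1\le C\ell^{-n}$. So $\ell^n\Tr Y^u_\ell$ has a complete expansion in $\ell$, uniformly in $u$. On the other hand $R(\ell,\delta)=R(1,\delta)+O(u^d)$, so that \eqref{approxid} gives
\[
|\Tr Y_\ell^u|\le C\|\dot T_\ell\Lambda_\ell^\varepsilon\|_1\|\Lambda_\ell^{-\varepsilon}(R+\mu^{-1})\|+Cu^d\ell^{-n}\le Cu^\varepsilon\ell^{-n}.
\]
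Lemma \ref{interp}(a) combines these two facts. With $\gamma=\varepsilon/2$,
\[
\Tr Y^u_\ell=\sum_{j=0}^ny_j(u)\ell^{j-n}+O(u^\gamma\ell),\qquad|y_j(u)|\le Cu^\gamma.
\]
The $y_j$ are measurable, being iterated limits of continuous functions. The integral of the remainder against $d\ell/\ell$ is $O(\delta^\gamma)$. Finally,
\[
\int_{\delta/u_0}^1y_j(\delta/\ell)\ell^{j-n}\frac{d\ell}\ell
=\delta^{j-n}\int_\delta^{u_0}u^{n-j}y_j(u)\frac{du}u
=\delta^{j-n}\int_0^{u_0}u^{n-j}y_j(u)\frac{du}u+O(\delta^\gamma).\qedhere
\]
\end{proof}

\section{Trace calculations for projections}

For $T\in\cB$ and $p\in F^\circ$, put $\sym T(p)=T_0^F(p)$. This defines a $*$-homomorphism from $\cB$ to the bounded operator functions on $Q$, which we give the supremum norm.

\begin{lemma}\label{norm}
$\limsup_{h\to0}\|T_h\|\le\|\sym T\|$.
\end{lemma}

\begin{proof}
Let $\phi$ be real, smooth, supported in the unit ball, and of $L^2$ norm $1$. Put $\phi_x(y)=(Rh)^{-n/2}\phi((y-x)/Rh)$. The operator $\int\phi_xT_h\phi_x\,dx$ is the average of $e^{i\xi\cdot y/Rh}T_he^{-i\xi\cdot y/Rh}$ against $(2\pi)^{-n}|\hat\phi(\xi)|^2d\xi$. Since $T_{p,h}\prec1$, it differs from $T_h$ by $O(1/R)$. It therefore suffices to bound the compressions of $T_h$ to balls of radius $2Rh$ with centres $x\in Q$, for fixed $R$.

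Take a sequence of such balls with $h\to0$. After passing to a subsequence, each $\rho_j(x)/h$ is bounded or tends to infinity. Let $F$ be spanned by the $v_j$ of the second kind. Then $x=p+O(h)$ with $p\in F$, and $\omega^F_{p,h}\to0$ locally uniformly. By \eqref{exp}, the compressions have norm at most $\|T_0^F(p)\|+o(1)\le\|\sym T\|+o(1)$.
\end{proof}

Let $\fJ$ be the $C^*$-closure of $\sym\cJ$ in the scalar case. The general case consists of matrices over $\fJ$.

\begin{lemma}\label{K1}
$K_1(\fJ)=0$.
\end{lemma}

\begin{proof}
Let $\cW$ be the $C^*$-algebra on $L^2(\R_+)$ generated by the truncated convolutions with kernels in $C_c^\infty(\R)$. It is an extension $0\to\cK\to\cW\to C_0(\R)\to0$, where $\cK$ denotes the compact operators. By the Gohberg--Krein index theorem its index map is an isomorphism, so $K_*(\cW)=0$.

For a face $F$, put $I_0=J(F)^c$, and complete the functions $z_i=\rho_i(p+z)$, $i\in I_0$, $p\in F$, to linear coordinates. Then $C_F=\R_+^{I_0}\times\R^{\dim F}$. The convolutions truncated to $C_F$ generate
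\[
\cW_F=\cW^{\otimes I_0}\otimes C^*(\R^{\dim F}),
\]
because the generators of each factor include an approximate unit. By the K\"unneth theorem \cite{B}, $K_*(\cW_F)=0$ for $F\ne Q$.

If $F'\subsetneq F$, let $h\to0$ in \eqref{exp} with $N=1$ at a point of $F'^\circ$. We get
\begin{equation}\label{match}
T_0^{F'}(p)-T_0^F(p)\prec\Bigl(1+\min_{j\in J(F)\setminus J(F')}\rho_j(p+z)_+\Bigr)^{-1}.
\end{equation}
By continuity this holds for all $p\in F'$. Also, $T_0^F(p)$ commutes with the translations parallel to $F$. Indeed, for such a vector $v$ and $p\in F^\circ$, the operator $T_{p+hv,h}$ is a translate of $T_{p,h}$ with the same limit.

We claim that $T_0^F(p)\in\cW_F$ for $T\in\cJ$ and $p\in F$. For $I\subset I_0$, let $w_I$ be the leading coefficient at $p$ for the face $\{\rho_i=0,\ i\in I\}$, and let $C_I$ be the tangent cone of that face. Put
\[
g_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}1_{C_I}w_{I'}1_{C_I},\qquad\text{so that}\qquad T_0^F(p)=\sum_{I\subset I_0}1_{C_F}g_I1_{C_F}.
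\]
Pairing $I'$ with $I'\cup\{i\}$ and using \eqref{match}, we get $g_I\prec\ang{z_i}^{-1}$ for each $i\in I$. By \eqref{defJ}, $\ang D^\varepsilon g_I$ is bounded. Hence $g_I$ is the norm limit of $\phi(z_I/R)\phi(D/R)g_I$ as $R\to\infty$, where $\phi$ is a cutoff equal to $1$ near $0$. In the remaining variables $g_I$ is translation invariant. It is thus an operator valued Fourier multiplier, which is norm continuous because $g_I\prec1$. It follows that $g_I\in\cK(L^2(\R_+^I))\otimes C^*(\R^{n-|I|})$. The truncation of such an operator to $C_F$ lies in $\cW_F$, which proves the claim.

Let $\fJ_l\subset\fJ$ be the ideal of elements vanishing on all faces of dimension $<l$. Then $\fJ_0=\fJ$ and $\fJ_{n+1}=0$. By the claim, the restriction of an element of $\fJ$ to $F^\circ$ extends to a function in $C(F,\cW_F)$. For $p\in\partial F$, \eqref{match} shows that $T_0^F(p)$ is a strong limit of translates of $\sym T(p)$, so $\|T_0^F(p)\|\le\|\sym T(p)\|$. Restriction therefore gives an injection
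\[
\fJ_l/\fJ_{l+1}\longrightarrow\bigoplus_{\dim F=l}C_0(F^\circ,\cW_F).
\]
To see that it is onto, consider the families $1_Qf(x)(\varphi_h*)1_Q\in\cJ$ with $\varphi\in C_c^\infty(\R^n)$. The function $f$ can be prescribed in $C_c^\infty(F^\circ)$ and made to vanish on all other faces of dimension $\le l$. The symbols of these families generate the right side.

The quotients with $l<n$ thus have zero $K$-theory. By the six-term sequence and Bott periodicity, $K_1(\fJ)=K_1(\fJ_n)=K_1(C_0(Q^\circ\times\R^n))=0$.
\end{proof}

\begin{proposition}\label{proj}
Every idempotent $\Pi\in\cA$ has residue zero.
\end{proposition}

\begin{proof}
The orthogonal projection $\Pi'$ onto the range of $\Pi$ lies in $\cA$ by \eqref{KS}, and $\Pi-\Pi'=[\Pi',\Pi]$. We may therefore assume that $\Pi$ and its lift $T$ are selfadjoint. The family $T^2-T$ lifts $0$, so it lies in $\cJ$, as in the proof of Proposition \ref{residue}. The function $(e^{2\pi i\lambda}-1)/(\lambda^2-\lambda)$ is entire. By Lemma \ref{invB},
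\[
U=e^{2\pi iT}\in1+\cJ.
\]
We compute the Fredholm determinant of $U_h$ in two ways. First, $e^{2\pi i\Pi}=1$ and $T_h-\Pi$ is of trace class, so
\[
\det U_h=\det\bigl(e^{2\pi iT_h}e^{-2\pi i\Pi}\bigr)=\exp\bigl(2\pi i\Tr(T_h-\Pi)\bigr).
\]

Second, we use Lemma \ref{K1}. After adding an identity block, $\sym U$ is a finite product of exponentials of matrices over $\fJ$. Approximating these, we find $S^1,\dots,S^q\in\cJ$ with
\[
Ue^{-S^1}\cdots e^{-S^q}=1+Y,\qquad Y\in\cJ,\quad\|\sym Y\|<\tfrac12.
\]
By Lemma \ref{norm}, $\|Y_h\|\le\frac12$ for $h\le h_0$. Replace $Y_h$ by $0$ for $h>h_0$. Then $S^0=\log(1+Y)$ is in $\cJ$, by Lemma \ref{invB} applied to $\log(1+\lambda)/\lambda$. So for $h\le h_0$,
\[
\det U_h=\exp\sum_{j=0}^q\Tr S_h^j.
\]
By Proposition \ref{trace}, this exponent has an expansion without logarithms.

Comparing the two formulas and using \eqref{log}, we find a function
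\[
\sum_{j=0}^na_jh^{j-n}+(\res\Pi)\log h
\]
whose distance to $\Z$ tends to zero as $h\to0$. As the function is continuous, the nearest integer is eventually constant. So the function is bounded, and $\res\Pi=0$.
\end{proof}

\section{Synthesis}

Theorem \ref{T1} is contained in Propositions \ref{residue}, \ref{holo}, \ref{BdM}, \ref{resD} and \ref{proj}.

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\lambda=\mu\delta^{-d}$ in Proposition \ref{twoscale} and multiply by $\delta^{dk}$. Replace $\log|\lambda|$ by $\log(-\lambda)$, absorbing the difference in the term $j=n$. This gives (I), with coefficients that might depend on $\arg\lambda$. Each homogeneous term is, successively, a locally uniform limit of holomorphic functions of $\lambda$. So the coefficients are constant inside the sector, and (I) follows after increasing $\vartheta$ slightly.

Insert (I) in
\[
e^{-tB}=(k-1)!\,t^{1-k}\frac i{2\pi}\int e^{-t\lambda}(B-\lambda)^{-k}d\lambda,
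\]
where the contour consists of the arc $t^{-1}\Sigma$ and the two rays from its ends. The substitution $\lambda\mapsto\lambda/t$ gives (II). The coefficient of $\log t$ is found from the same formula with $B$ replaced by $0$. The Mellin transform of (II) is (III).

If $B$ is of type (D) and $A$ is piecewise smooth, the families $A(h^dB-\mu)^{-k}$ are bounded in $\cJ$, by Proposition \ref{resD} and \eqref{schatten}. Proposition \ref{trace} then replaces Proposition \ref{twoscale}, and gives expansions to every order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The operator $B$ is symmetric and $B\mp i$ are onto. So $B$ is selfadjoint, and its resolvent is compact. Let $g(x)=cx(1+x^2)^{-k}$, with $k$ large and $c$ such that $\int_0^\infty g(t^d)\,dt/t=1$. The family $S_h=g(h^dB)$ is a sum of products of $2k-1$ resolvents $(h^dB\mp i)^{-1}$. It lies in $\cJ$ by Proposition \ref{resD} and \eqref{schatten}.

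The families $(S_{uh})_h$ satisfy \eqref{orth}. For $s=\varepsilon$ this follows from \eqref{defJ}. For $s=-\varepsilon$ it follows from \eqref{approxid}, since $g(x)$ is a bounded multiple of $(x-i)^{-1}+i^{-1}$. By Proposition \ref{sum}, $\int_0^hS_t\,dt/t$ is a lift. Its value at $h=1$ differs from $\sign B$ by a function of $B$ which is $O(\ang x^{1-2k})$. By Proposition \ref{residue}, $\sign B\in\cA$ and $\res(\sign B)=\ct S$.

Now $\sign B$ is the difference of the two projections $\frac12((\sign B)^2\pm\sign B)\in\cA$. So $\ct S=0$ by Proposition \ref{proj}.

Let $\eta_B(s)=\sum\sign\lambda\,|\lambda|^{-s}$, summed over the nonzero eigenvalues. For $n/d<\Re s<2k-1$,
\[
\int_0^\infty t^{ds}\Tr g(t^dB)\frac{dt}t=\frac{\Gamma(\frac{s+1}2)\Gamma(k-\frac{s+1}2)}{\Gamma(\frac12)\Gamma(k-\frac12)}\,\eta_B(s).
\]
By Proposition \ref{trace}, the left side extends meromorphically to $\Re s<2k-1$, with simple poles. Its residue at $0$ is $d^{-1}\ct S=0$. The factor in front of $\eta_B$ is meromorphic and equals $1$ at $s=0$. This proves the theorem.
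\end{proof}

\section*{Appendix. Manifolds with corners}

Let $X$ be a compact manifold with corners, whose boundary hypersurfaces are embedded, as usual, with defining functions $r_i$. We check that $X$ is a polyhedron in our sense.

Choose a vector field $Z$ with $Zr_i>0$ on $\{r_i=0\}$ for each $i$. For small $c>0$, the set $X_c=\{\prod r_i\ge c\}$ is a manifold with smooth boundary. The integral curve from $x\in\partial X$ crosses $\partial X_c$ transversally, at a time $t(x)$ which is smooth on each face.

Suppose that $\partial X$ has a smooth triangulation in which the faces are subcomplexes. The flow carries it to a smooth triangulation of $\partial X_c$, and this extends to $X_c$ by \cite[Theorem 10.6]{Mu}. The map $(x,s)\mapsto\exp(s\,t(x)Z)x$ on $\partial X\times[0,1]$ triangulates the remaining collar, once the prisms are subdivided. Induction on the dimension of the faces therefore gives a smooth triangulation of $X$.

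Finally, $\exp Z$ embeds $X$ in the interior of $X_c$ when $c$ is small enough. So $X$ is a Lipschitz domain in the double of $X_c$.

\end{document}
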